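\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\T{\mathcal T}
\newcommand\N{\mathcal N}

\begin{document}

\title{Exact Kibble-Zurek law and its breakdown in the quasiperiodic transverse Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the density of defects $n$ left by a ramp of speed $1/\tau$ in the infinite Ising chain with transverse field $h+A_h\cos(Qj+\phi)$. Numerical work has reported the Kibble-Zurek laws $\tau^{-1/2}$ and $\tau^{-1/3}$ for the two critical lines of this model. We prove the first law along the whole Ising line and obtain its exact prefactor. We then show that the second law fails for generic slow ramps. When $A_h$ is lowered at fixed $h\neq0$, local fields change sign, and $n$ is at least of order $1/\ln\tau$ for most starting points. The starting points from which $n$ decays as any power of $\tau$ form a set of Hausdorff dimension zero. A power-law upper bound is recovered when the same critical point is crossed at fixed $h/A_h$. The defect density is therefore not determined by the critical point crossed.
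\end{abstract}

\maketitle

\section{Introduction}

A system driven through a quantum critical point at a speed $1/\tau$ cannot stay in its ground state. In one dimension, the Kibble-Zurek (KZ) argument predicts a defect density $n\sim\tau^{-\nu/(1+\nu z)}$, where $\nu$ and $z$ are equilibrium critical exponents \cite{kz}. For the uniform transverse Ising chain, Dziarmaga derived this law and its prefactor by reducing the dynamics to one Landau-Zener problem for each momentum \cite{dz05}. In the random chain, scaling arguments and numerics give a logarithmic decay, attributed to the infinite randomness critical point \cite{random}.

Quasiperiodic chains lie between these cases. Chandran and Laumann found that the quasiperiodic transverse Ising model (QPTIM) has two critical lines \cite{cl}. Line A belongs to the Ising class, while line B has $\nu=1$ and an apparent exponent $z=2$. Crowley, Chandran and Laumann later related the exponents at strong modulation to a logarithmic wandering of the couplings, and again found finite values of $z$ \cite{ccl}. They also noted that the strongly modulated paramagnet is gapless and that its local fields reverse sign as the amplitude is tuned.

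The adiabatic dynamics of the QPTIM was studied numerically by Revathy and Divakaran \cite{rd}, who reported $n\sim\tau^{-1/2}$ across line A and $n\sim\tau^{-1/3}$ across line B. Power laws have also been found numerically in related Aubry-Andr\'e chains \cite{aa}. To our knowledge, neither law has been proved for the QPTIM.

In this paper we treat both lines analytically. Across line A we prove the KZ law and find its prefactor, with no expansion in the modulation. Across line B we show that a protocol of the type used in Ref.~\onlinecite{rd} gives no power law at all, for almost every starting amplitude. The cause lies in the gapless paramagnet, where every local field that changes sign forces an excitation.

This mechanism draws on several earlier ideas. The ground state parity of a Majorana chain is the sign of a Pfaffian \cite{kitaev}, and its switches block adiabatic evolution in a finite wire \cite{hegde}. A slowly driven localized system responds over distances of order $\ln\tau$ \cite{kns}, and can be treated by a local adiabatic theorem \cite{def}. The main difficulty here is that excitations created early in the ramp could be annihilated later. We deal with it by comparing ramps with different starting points, which needs no information about the later dynamics.

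The paper is arranged as follows. Section II describes the model, its phase diagram and the static estimates that we need. Section III treats the dynamics, first across line A and then across line B. Section IV summarizes the results and what remains open.

\section{The model and phase diagram}

Setting the exchange coupling to one, the Hamiltonian of the open chain is
\be
\hat H=-\frac12\sum_j\left(\sigma^x_j\sigma^x_{j+1}+h_j\sigma^z_j\right),\qquad
h_j=h+A_h\cos\theta_j,\qquad \theta_j=Qj+\phi ,
\ee
with $h,A_h\ge0$. Let $|x|_*$ be the distance from $x$ to $2\pi\mathbb Z$. We assume
\be
|mQ|_*\ge c_Q/|m|\qquad\text{for all integers } m\ne0. \label{dio}
\ee
This holds for the golden mean $Q=\pi(\sqrt5+1)$ of Ref.~\onlinecite{rd}. A standard consequence is that an arc of length $\ell$ contains at least one of any $C/\ell$ consecutive angles $\theta_j$. Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on $\tau$.

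Let $g$ be the geometric mean of $|h_j|$. The fields factorize as
\begin{align}
h_j&=g\,|1+re^{i\theta_j}|^2, & g&=\tfrac12\Big(h+\sqrt{h^2-A_h^2}\Big),\quad r=\frac{A_h}{2g} & (h>A_h), \label{weak}\\
|h_j|&=g\,|1-e^{i(\theta_j-\beta)}|\,|1-e^{i(\theta_j+\beta)}|, & g&=\frac{A_h}2,\quad \beta=\arccos\Big(-\frac h{A_h}\Big) & (h\le A_h). \label{strong}
\end{align}
The chain is paramagnetic for $g>1$ and ferromagnetic for $g<1$ \cite{cl}. Line A is $h=1+A_h^2/4$ with $A_h<2$. Line B is $A_h=2$ with $h<2$. In the quasiperiodic paramagnet, $A_h>\max(2,h)$, the field vanishes at the two angles $\pm\beta$.

We use the Majorana operators $a_j=(\prod_{i<j}\sigma^z_i)\sigma^x_j$ and $b_j=(\prod_{i<j}\sigma^z_i)\sigma^y_j$, for which $\hat H=\frac i2\sum a_jD_{jk}b_k$. The single particle Hamiltonian is
\be
H=i\begin{pmatrix}0&D\\-D^T&0\end{pmatrix},\qquad D=\hat h-S,
\ee
where $\hat h={\rm diag}(h_j)$ and $(S\psi)_j=\psi_{j-1}$. The matrix of Majorana two-point functions in the ground state is $2P$, where $P$ projects on $H>0$.

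On the infinite chain we use the trace per site and its norm,
\be
\T X=\int_0^{2\pi}\frac{d\phi}{2\pi}\,{\rm tr}\,X_{00},\qquad \|X\|_2^2=\T(X^\dagger X),
\ee
where $X_{00}$ is the $2\times2$ block at the origin. For almost every $\phi$, $\T X$ is also the spatial average of ${\rm tr}\,X_{jj}$. The trace is cyclic, and $\|XY\|_2\le\|X\|\,\|Y\|_2$, with $\|\cdot\|$ the operator norm.

Let $\chi_E$ project on $|H|\le E$, and put $\N(E)=\T\chi_E$. By counting dimensions, $\N(E)\le\rho$ if $H$ differs by an operator of rank $\rho$ per site from a Hamiltonian with no spectrum in $[-E,E]$. The same holds if $H^{-1}$ differs by rank $\rho$ from an operator of norm less than $1/E$.

We next estimate products of fields. For any $N$ consecutive sites,
\be
\prod|h_j|\le(2N)^Cg^N,\qquad\text{and, if } h<A_h,\qquad \prod|h_j|\ge(2N)^{-C}g^N\mu_+\mu_- , \label{prod}
\ee
where $\mu_\pm=\min_j|\theta_j\mp\beta|_*$ over these sites.

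To prove this we use Lubinsky's theorem \cite{lub}: under Eq.~(\ref{dio}), $F_N=\prod_{l=1}^N|1-e^{ilQ}|$ lies between $(2N)^{-C}$ and $(2N)^C$. Consider $\prod_{l=1}^N|1-e^{i(x+lQ)}|$ with its smallest factor omitted. By Eq.~(\ref{dio}) every remaining factor is at least $c/N$. Choose $1\le k\le CN^2$ so that $|x-kQ|_*$ is at most a small multiple of $N^{-2}$. Replacing $x$ by $kQ$ then changes this product by a bounded factor. After the replacement, the full product is $F_{k+N}/F_k$ and the omitted factor lies between $cN^{-2}$ and $2$. Hence the product with its smallest factor omitted lies between $(2N)^{-C}$ and $(2N)^C$ for every $x$. This gives Eq.~(\ref{prod}) in the case (\ref{strong}). The case (\ref{weak}) follows from the maximum principle for the polynomial $\prod_j(1+re^{i\theta_j})$ in $|r|\le1$.

Two consequences hold throughout the ferromagnet:
\be
\|H^{-1}\|\le C(1-g)^{-C},\qquad \N(E)\le CE^{c}\qquad(g<1). \label{fm}
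\ee
The first follows by inverting $D=-S(1-S^{-1}\hat h)$ with a geometric series. For the second, set $h_j=0$ whenever $\theta_j$ lies in a fixed arc of length $\ell$. This change has rank at most $C\ell$. The series then stops after $C/\ell$ terms, so the modified inverse has norm at most $C\ell^{-C}$.

Finally, we call $\beta$ $\alpha$-nonresonant if
\be
|2\beta+mQ|_*\ge(2|m|+2)^{-\alpha}\qquad\text{for all } m\in\mathbb Z, \label{nr}
\ee
and nonresonant if this holds for some $\alpha$. Constants may depend on $\alpha$. For every $p>0$, the sum $\sum_m(2|m|+2)^{-\alpha p}$ tends to zero as $\alpha\to\infty$. So the measure of the angles violating Eq.~(\ref{nr}) tends to zero, and those violating it for all $\alpha$ have Hausdorff dimension zero.

For the golden mean, every algebraic ratio $h/A_h<1$ is nonresonant, which covers the starting point and the critical point used for line B in Ref.~\onlinecite{rd}. Indeed, $i(2\beta+mQ-2\pi l)$ is then a linear form in $\log e^{i\beta}$ and $\log(-1)$ with coefficients in $\mathbb Q(\sqrt5)$. It is nonzero by the Gelfond-Schneider theorem. Baker's theorem bounds such a form below by a negative power of the height of its coefficients \cite{baker}.

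Suppose that Eq.~(\ref{nr}) holds and that the fields are replaced by $h_j'$ with $|h'_j|\ge\max(|h_j|,\eta)$. Then
\be
\prod|h'_j|\ge\eta\,(2N)^{-C}g^N . \label{prod2}
\ee
To see this, note that $\mu_++\mu_-\ge(2N)^{-\alpha}$, which bounds the larger of $\mu_\pm$ from below. At the site attaining the smaller one, a factor $|h_j|\le A_h\min\mu_\pm$ in Eq.~(\ref{prod}) is raised to at least $\eta$.

\section{Adiabatic dynamics}

\subsection{Protocols and general estimates}

A protocol is a piecewise linear path $(h(s),A_h(s))$, $s_0\le s\le s_f$, with $s=t/\tau$. It starts from the ground state at a point with $g>1$ and ends at $h=A_h=0$. The defect density is
\be
n(\tau;s_0)=\lim_{L\to\infty}\frac1L\sum_{j=1}^{L-1}\frac12\big\langle1-\sigma^x_j\sigma^x_{j+1}\big\rangle_{s_f}.
\ee
The propagator $W(s,s')$ solves $i\partial_sW=\tau HW$ and is real and orthogonal. A dot will denote $\partial_s$. Define
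\be
X=W(s_2,s_1)P(s_1)-P(s_2)W(s_2,s_1),\qquad d(s_1,s_2)=\|X\|_2 .
\ee
Thus $d$ is the distance between the projectors $W(s_f,s)P(s)W(s_f,s)^\dagger$ at $s=s_1$ and $s=s_2$. In particular it obeys the triangle inequality.

At $s_f$ we have $H=2P-1$, and the energy per site is $n-\frac12=-\frac12\T[HWP(s_0)W^\dagger]$. Since $\T P=1$, this gives
\be
n(\tau;s_0)=\tfrac12\,d(s_0,s_f)^2 . \label{nd}
\ee
The limit $L\to\infty$ is justified as follows. For $g\ne1$ and almost every $\phi$, solutions of $H\psi=0$ grow exponentially in one direction, so $\N(0)=0$. We can therefore approximate $P(s_0)$ in mean square by polynomials in $H$, and $W$ in norm by a truncated Dyson series. For these finite range operators, the normalized trace on the open chain tends to $\T$ by equidistribution. Hence Eq.~(\ref{nd}) holds for every $\phi$.

Our first tool is the usual adiabatic identity \cite{asy}. For any differentiable $F(s)$ and $Y(s)$, with $W=W(s,s_1)$,
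\be
\partial_s\Big[W^\dagger\Big(F+\frac i\tau Y\Big)W\Big]=W^\dagger\Big(i\tau[H,F]+\dot F-[H,Y]+\frac i\tau\dot Y\Big)W. \label{id}
\ee
If $F$ projects on an isolated part of the spectrum and $G=(\zeta-H)^{-1}$, then
\be
\dot F=\oint\frac{d\zeta}{2\pi i}\,G\dot HG,\qquad Y=\oint\frac{d\zeta}{2\pi i}\,G[F,\dot F]G \label{Y}
\ee
satisfy $[H,Y]=\dot F$ and $Y^\dagger=-Y$. For $F=P$ the contour can be moved to the imaginary axis. On a straight piece of the path with gap $\Delta=1/\|H^{-1}\|>0$ we get
\be
d(s_1,s_2)\le\frac1\tau\Big(\|Y(s_1)\|_2+\|Y(s_2)\|_2+\int_{s_1}^{s_2}\|\dot Y\|_2\,ds\Big),\qquad \|Y\|\le\frac C{\Delta^2},\quad\|\dot Y\|\le\frac C{\Delta^3}. \label{ad}
\ee

Our second tool needs no gap. With $H$ and $\chi_E$ taken at $s_1$,
\be
\|X(1-\chi_E)\|_2\le C|s_2-s_1|\,\|H^{-1}(1-\chi_E)\|_2 . \label{short}
\ee
The same bound holds for $\|(1-\chi_E)X\|_2$ with $H$ and $\chi_E$ taken at $s_2$. To prove it, note that
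\[
H(s_2)W-WH(s_1)=\int_{s_1}^{s_2} W(s_2,s)\dot HW(s,s_1)\,ds
\]
has norm at most $C|s_2-s_1|$. Left multiplication by $H(s_2)$ and right multiplication by $H(s_1)$ are commuting self-adjoint maps for the inner product $\T(X^\dagger Y)$. In their joint spectral representation, the operator above is $W$ multiplied by $E_2-E_1$. The operator $X$ is $W$ multiplied by $\pm1$ where $E_1$ and $E_2$ have opposite signs, and by zero elsewhere. For opposite signs $|E_2-E_1|\ge\max(|E_1|,|E_2|)$, which gives both bounds.

\subsection{Crossing line A}

For $0\le r<1$ define
\be
w(\theta)=\sum_{m\ge1}\frac{(-1)^{m-1}r^m}{m}\,\frac{\sin m\theta}{\sin(mQ/2)},\qquad Z=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{2w(\theta)} .
\ee
The function $w$ is odd, and by Eq.~(\ref{dio}) it is analytic.

\medskip\noindent
{\bf Result 1.} {\it Let the path meet $g=1$ only at $s=0$, inside a straight piece, with $\lambda=-\dot g(0)>0$. Suppose that $h>A_h$ for $s\le0$, and let $Z_c$ be the value of $Z$ at the crossing. Then}
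\be
\lim_{\tau\to\infty}\sqrt\tau\,n=\frac{\sqrt{\lambda Z_c}}{2\pi}. \label{resA}
\ee

In the first protocol of Ref.~\onlinecite{rd}, $h$ is lowered at rate $1/\tau$ with $A_h$ fixed, and $A_h$ is then turned off. At the crossing $r=A_h/2$ and $\lambda=1/(1-A_h^2/4)$. For small $A_h$ the limit is
\be
\frac1{2\pi}\Big[1+\frac{A_h^2}8\Big(1+\frac1{\sin^2(Q/2)}\Big)+O(A_h^4)\Big],
\ee
which reduces to the result of Ref.~\onlinecite{dz05} at $A_h=0$. The quantity $1/Z_c$ is the velocity of the critical fermions, whose equilibrium theory goes back to Luck \cite{luck}.

We prove Eq.~(\ref{resA}) in four steps. Put $\epsilon=\tau^{-1/2}$ and fix $K,\Lambda\ge1$. In this subsection $O(\cdot)$ may depend on $K$ and $\Lambda$, but $C$ does not.

(i) {\it Away from the critical point.} We have $w(\theta+Q/2)-w(\theta-Q/2)=\ln|1+re^{i\theta}|^2$. With $w_\pm={\rm diag}\,w(\theta_j\pm Q/2)$, Eq.~(\ref{weak}) becomes $D=e^{-w_-}(g-S)e^{w_+}$, that is,
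\be
H=M^{-1}H_0M^{-1},\qquad M={\rm diag}(e^{w_-},e^{-w_+}).
\ee
Here $H_0$ is the uniform chain in the field $g$, with energies $\pm|g-e^{-ik}|$. This form is valid from $s_0$ up to some fixed $\bar s>0$, and it gives $\Delta\ge c|s|$.

Let $\Theta$ project on momenta $|k|\le\kappa$. Then
\be
H^{-1}=M\Theta H_0^{-1}M+M(1-\Theta)H_0^{-1}M. \label{split}
\ee
The first term has rank $2\kappa/\pi$. The second has operator norm at most $C/\kappa$ and $\|\cdot\|_2$ norm at most $C/\sqrt\kappa$. Hence $\N(E)\le CE$, and so $\|G(iy)\|_2^2\le C/(\Delta+|y|)$.

We use this for one resolvent in each term of $\dot P$ and $\ddot P$, and the operator norm for the others. The result is $\|\dot P\|_2\le C\Delta^{-1/2}$ and $\|\ddot P\|_2\le C\Delta^{-3/2}$. Equation (\ref{Y}) then gives $\|Y\|_2\le C\Delta^{-3/2}$ and $\|\dot Y\|_2\le C\Delta^{-5/2}$. For $s\ge\bar s$ the gap is bounded below by Eq.~(\ref{fm}). Equation (\ref{ad}) thus yields
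\be
d(s_0,-K\epsilon)+d(K\epsilon,s_f)\le CK^{-3/2}\sqrt\epsilon+C\epsilon^2 . \label{out}
\ee

(ii) {\it Low energies in the window $|s|\le K\epsilon$.} Take $\kappa=\Lambda\epsilon$, so that $H_0\Theta=O(\epsilon)$. Since $w$ is odd, both diagonal entries of $M^2$ have mean $Z$. Therefore
\[
1-M^2/Z=\sum_{m\ne0}c_me^{im\hat\theta},\qquad \hat\theta={\rm diag}(\theta_j),
\]
with $2\times2$ matrices $c_m$ that decay exponentially, as do the $\dot c_m$. Let $H_0(k)$ be the Bloch matrix of $H_0$. By Eq.~(\ref{dio}), $\|H_0(mQ)^{-1}\|\le C|m|$. So
\be
T=\sum_{m\ne0}H_0(mQ)^{-1}c_m\,e^{im\hat\theta}
\ee
and $\dot T$ are bounded. As $e^{im\hat\theta}$ shifts momentum by $mQ$,
\be
H_0T\Theta=(1-M^2/Z)\Theta+O(\epsilon). \label{corr}
\ee
Multiplying by $\Theta$ on the left gives $\Theta M^2\Theta=Z\Theta+O(\epsilon)$.

Now put $V=Z^{-1/2}M(1-TH_0)\Theta$. By Eq.~(\ref{corr}), $HV=Z^{-3/2}MH_0\Theta+O(\epsilon^2)$. Expanding $H_0/Z$ to first order in $s$ and $k$, we find
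\be
V^\dagger V=\Theta+O(\epsilon),\qquad\dot V=O(1),\qquad HV=VH_D+O(\epsilon^2),\qquad H_D=\frac{\lambda s\,\sigma^y-k\,\sigma^x}{Z_c}.
\ee
The Dirac Hamiltonian $H_D$ acts on the range of $\Theta$, with Pauli matrices in the $(a,b)$ index. A subscript $D$ will mark quantities built from it, and $V_\pm=V(\pm K\epsilon)$.

Since $\tau\epsilon^2=1$, the derivative of $W^\dagger VW_D$ is $O(1)$. Across the window this gives $WV_-=V_+W_D+O(\epsilon)$. At the two ends both gaps are at least $cK\epsilon$. Integrating $GV-VG_D=G(HV-VH_D)G_D$ along the imaginary axis gives $PV_\pm=V_\pm P_D+O(\epsilon)$ there. Hence $XV_-=V_+X_D+O(\epsilon)$, and
\be
\|XV_-V_-^\dagger\|_2=\|X_D\|_2+O(\epsilon),\qquad \|X_D\|_2^2=\frac\epsilon\pi\int_{-\Lambda}^\Lambda p_K(q)\,dq. \label{low}
\ee
Here we rescaled $s=\epsilon x$ and $k=\epsilon q$. The function $p_K(q)$ is the probability of a transition between the instantaneous levels of $i\partial_x\psi=Z_c^{-1}(\lambda x\sigma^y-q\sigma^x)\psi$ during $-K\le x\le K$.

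(iii) {\it Higher energies in the window.} Evaluate $H$, $M$ and $\chi_E$ at $s=-K\epsilon$. From $M\Theta=\sqrt Z\,V_-+O(\epsilon)$ we get $(1-V_-V_-^\dagger)M\Theta=O(\epsilon)$. Together with Eq.~(\ref{split}) and $\|H_0^{-1}\|_2=O(\epsilon^{-1/2})$, this gives
\[
\|(1-V_-V_-^\dagger)\chi_E\|_2\le E\,\|(1-V_-V_-^\dagger)H^{-1}\|_2\le E\big[C\kappa^{-1/2}+O(\sqrt\epsilon)\big].
\]
Equation (\ref{short}) and $\N(E)\le CE$ give $\|X(1-\chi_E)\|_2\le CK\epsilon/\sqrt E$. We choose $E=\Lambda^{1/3}\epsilon$ and use $\|X\|\le1$ to obtain
\be
\|X(1-V_-V_-^\dagger)\|_2\le CK\Lambda^{-1/6}\sqrt\epsilon+O(\epsilon^{3/2}). \label{high}
\ee

(iv) {\it The limits.} Let $\tau\to\infty$ and then $\Lambda\to\infty$. Equations (\ref{low}) and (\ref{high}) show that $d(-K\epsilon,K\epsilon)^2/\epsilon$ tends to $\pi^{-1}\int_{\mathbb R}p_K\,dq$. The Landau-Zener formula \cite{lz} gives $p_\infty(q)=\exp[-\pi q^2/(\lambda Z_c)]$. The bound (\ref{ad}), applied to the two-level problem for $|x|\ge K$, gives $|\sqrt{p_K}-\sqrt{p_\infty}|\le C/(K^2+q^2)$. Thus $\int p_K\,dq\to\sqrt{\lambda Z_c}$ as $K\to\infty$. Equations (\ref{out}) and (\ref{nd}) and the triangle inequality now give Eq.~(\ref{resA}).

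\subsection{Crossing line B with sign changes}

In the second protocol of Ref.~\onlinecite{rd}, $A_h$ is lowered from $3$ to zero at $h=0.1$, and $h$ is then turned off. The angle $\beta$ moves during the first stage, so some local fields pass through zero. KZ scaling predicts the same power law from every starting point. We therefore keep the path and the speed fixed and let $s_0$ vary.

\medskip\noindent
{\bf Result 2.} {\it Let $\Sigma$ be a closed interval of $s$ on which the path is straight, lies in the region $A_h>\max(2,h)$, and has nonconstant $h/A_h$. The rest of the path is arbitrary. Let $\Sigma_\alpha$ be the set of points of $\Sigma$ at which $\beta$ is $\alpha$-nonresonant. For all large $\tau$ and all $x\ge1/\tau$, the set
\be
\{s_0\in\Sigma_\alpha:\ n(\tau;s_0)\le x\} \label{bad}
\ee
can be covered by $C\ln\tau$ intervals of length $Cx$. Consequently:

(a) For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for every large $\tau$,
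\be
n(\tau;s_0)\ge\frac{c_\varepsilon}{\ln\tau}
\ee
for all $s_0\in\Sigma$ outside a set of measure at most $\varepsilon$.

(b) For almost every $s_0\in\Sigma$, $\limsup_{\tau\to\infty}n(\tau;s_0)\ln\tau>0$.

(c) The points $s_0\in\Sigma$ for which $n(\tau;s_0)=O(\tau^{-a})$ for some $a>0$ form a set of Hausdorff dimension zero.}
\medskip

The idea is that fields which change sign within a stretch of length $c/\ln\tau$ are too far apart to exchange a fermion. Each of them creates an excitation. Ramps started at the two ends of this stretch are then in different states, and their distance is conserved afterwards. They cannot both finish close to the ground state. We make this precise in five steps.

(i) {\it A gapped reference chain.} Fix $s_*\in\Sigma_\alpha$ and put
\be
\gamma=\tfrac12\min_\Sigma\ln g,\qquad R=\lceil3\gamma^{-1}\ln\tau\rceil,\qquad\eta=\frac{c_Q}{20R}.
\ee
All estimates below are uniform in $s_*$. Call a site weak, of type $\pm$, if $|\theta_j\mp\beta(s_*)|_*<\eta$. By Eq.~(\ref{dio}), weak sites of the same type are more than $10R$ apart. Sites that are not weak have $|h_j(s_*)|\ge c\eta$.

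Write $H(s)=H'(s)+\Xi$. Here $\Xi$ is a constant field term on the weak sites, chosen so that the fields of $H'(s_*)$ equal one there. For a finite block $\Omega$ of consecutive sites, a subscript $\Omega$ denotes restriction to the block. The nonzero entries of $D_\Omega^{-1}$ are
\be
(D_\Omega^{-1})_{jk}=\frac1{h_kh_{k+1}\cdots h_j},\qquad j\ge k. \label{inv}
\ee
Let $f$ be any function of the site with $|f(j)-f(k)|\le|j-k|$. Summing Eq.~(\ref{inv}) over diagonals with the help of Eq.~(\ref{prod2}) gives
\be
\|e^{\gamma f}H'_\Omega(s_*)^{-1}e^{-\gamma f}\|\le1/E_0,\qquad E_0=c/R. \label{ref}
\ee

Let $I=\{s\in\Sigma:|s-s_*|\le c_1/R\}$. We take $c_1$ so small that $\|H(s)-H(s_*)\|\le E_0/100$ and $|\beta(s)-\beta(s_*)|<\eta/2$ on $I$. Since $H(s)-H(s_*)$ commutes with $f$, a geometric series shows that $G'=(\zeta-H'_\Omega(s))^{-1}$ exists and obeys
\be
\|e^{\gamma f}G'e^{-\gamma f}\|\le3/E_0\qquad(s\in I,\ |\zeta|\le E_0/2). \label{ct}
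\ee

(ii) {\it Isolating the sign changes.} The angle $\beta$ is monotone on $\Sigma$, with $|\dot\beta|\ge c$. At most one $s\in I$ satisfies $2\beta(s)+mQ\in2\pi\mathbb Z$ for some $|m|\le4R$. Indeed, two such points would have $m\ne m'$ and $|(m-m')Q|_*<2\eta$, contradicting Eq.~(\ref{dio}). Remove this point if it exists, and take $s_1<s_2$ in one of the at most two remaining pieces of $I$.

Say that site $j$ flips if $h_j(s_1)h_j(s_2)<0$. Then $\theta_j=\pm\beta(s)$ modulo $2\pi$ for some $s\in(s_1,s_2)$. So flipping sites are weak, and their density is $|\beta(s_1)-\beta(s_2)|/\pi$.

Any two flipping sites are more than $4R$ apart. For equal types we know this already. If $\theta_j=\beta(s)$ and $\theta_k=-\beta(s')$, then $(j-k)Q=2\beta(s'')$ modulo $2\pi$ for some $s''$ between $s$ and $s'$. Hence $|j-k|>4R$.

Around each flipping site $j$ we choose a block. It is $\Omega=[j-2R,j+2R]$ if another weak site lies within distance $R$ of $j$, and $\Omega=[j-R,j+R]$ otherwise. These blocks are disjoint. Each contains exactly one flipping site and at most two weak sites, all at distance at least $R$ from its ends.

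(iii) {\it The low modes of a block evolve separately.} In $\Omega$ the term $\Xi$ has rank at most four. By Eq.~(\ref{ref}) with $f=0$, $H_\Omega(s_*)$ has at most two pairs of eigenvalues $\pm E$ in $(-E_0,E_0)$. Divide $(E_0/8,E_0/2)$ into three equal open intervals. One of them contains no eigenvalue; let $\bar E$ be its midpoint. For all $s\in I$, the spectrum of $H_\Omega(s)$ stays at least $E_0/20$ away from $\pm\bar E$.

Let $\Pi(s)$ project on $|H_\Omega(s)|<\bar E$. It is real and smooth in $s$, and has rank at most four. Define $Y$ by Eq.~(\ref{Y}) with $F=\Pi$, $G=(\zeta-H_\Omega)^{-1}$ and the contour $|\zeta|=\bar E$, on which $\|G\|\le CR$.

Take $f$ to be the distance to the nearest weak site of $\Omega$, so that $e^{\gamma f}\Xi=\Xi$ in the block. The identity $G=G'+G'\Xi G$ and Eq.~(\ref{ct}) give $\|e^{\gamma f}Ge^{-\gamma f}\|\le CR^2$. Since $G'$ is analytic inside the contour, $\Pi=\oint G'\Xi G\,d\zeta/2\pi i$. This formula and its derivative, inserted in Eq.~(\ref{Y}), give
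\be
\|e^{\gamma f}\Pi\|+\|e^{\gamma f}\dot\Pi\|+\|e^{\gamma f}Y\|+\|\dot Y\|\le R^C .
\ee

Extend the block operators by zero to the whole chain. On vectors supported in $\Omega$, $H-H_\Omega$ acts only through the end sites, where $e^{-\gamma f}\le\tau^{-3}$. Hence
\be
\|(H-H_\Omega)\Pi\|+\|(H-H_\Omega)Y\|\le R^C\tau^{-3}. \label{leak}
\ee
As $\Pi^\dagger=\Pi$ and $Y^\dagger=-Y$, both $[H,\Pi]$ and $\dot\Pi-[H,Y]$ are $O(R^C\tau^{-3})$. Equation (\ref{id}), for the propagator of the \emph{infinite} chain, now gives
\be
\|W(s,s_1)\Pi(s_1)-\Pi(s)W(s,s_1)\|\le R^C/\tau,\qquad s_1\le s\le s_2 .
\ee
Let $U(s)$ be the isometric factor in the polar decomposition of $\Pi(s)W(s,s_1)\Pi(s_1)$. It maps the range of $\Pi(s_1)$ onto that of $\Pi(s)$. It is real, continuous in $s$, equal to the identity at $s_1$, and within $R^C/\tau$ of $W(s,s_1)\Pi(s_1)$.

(iv) {\it Each block is excited.} Discard the blocks that contain a site with $\theta_j$ within $1/\tau$ of $\pm\beta(s_1)$ or $\pm\beta(s_2)$. Their density is at most $C/\tau$. In the other blocks, Eqs.~(\ref{prod}) and (\ref{inv}) show that all eigenvalues of $H_\Omega$ at $s_1$ and $s_2$ have $|E|\ge c\tau^{-2}$.

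For any vector $\psi$, the spectral theorem gives $\|({\rm sgn}\,H-{\rm sgn}\,E)\psi\|\le2\|(H-E)\psi\|/|E|$. Apply this to the eigenvectors in the range of $\Pi$ and use Eq.~(\ref{leak}). At both $s_1$ and $s_2$ we get $\|({\rm sgn}\,H-{\rm sgn}\,H_\Omega)\Pi\|\le R^C/\tau$. Since $P=(1+{\rm sgn}\,H)/2$,
\be
X\Pi(s_1)=\frac i2\,U(s_2)(\Gamma_1-\Gamma_2)+O(R^C/\tau),\qquad \Gamma_l=-i\,U^T({\rm sgn}\,H_\Omega)\,U\big|_{s=s_l}. \label{XG}
\ee
The matrices $\Gamma_1$ and $\Gamma_2$ act on the range of $\Pi(s_1)$. They are real, antisymmetric and orthogonal.

We claim that their Pfaffians have opposite signs. Up to a fixed sign, the Pfaffian of $-iH_\Omega(s)$ is $\det D_\Omega=\prod_{j\in\Omega}h_j(s)$. This changes sign between $s_1$ and $s_2$, because exactly one site flips. In real orthonormal frames that vary continuously with $s$, it is the product of the Pfaffians on the range of $\Pi(s)$ and on its complement. The second factor never vanishes. So the Pfaffian of $-iU^TH_\Omega U$ changes sign. At $s_1$ and $s_2$ we can deform $H_\Omega$ to ${\rm sgn}\,H_\Omega$ through invertible matrices, which proves the claim.

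Some convex combination of $\Gamma_1$ and $\Gamma_2$ is therefore singular. Both preserve lengths, so it must be their midpoint. The kernel of an antisymmetric matrix of even order has even dimension. Thus $\Gamma_2=-\Gamma_1$ on a subspace of dimension at least two, and Eq.~(\ref{XG}) gives
\be
\sum_{j\in\Omega}{\rm tr}(X^\dagger X)_{jj}\ge{\rm Tr}\big[\Pi(s_1)X^\dagger X\Pi(s_1)\big]\ge2-R^C/\tau .
\ee
Summing over the disjoint blocks,
\be
d(s_1,s_2)^2\ge\Big(2-\frac{R^C}\tau\Big)\Big(\frac{|\beta(s_1)-\beta(s_2)|}\pi-\frac C\tau\Big).
\ee

(v) {\it Comparing the two ramps.} The triangle inequality and Eq.~(\ref{nd}) give $d(s_1,s_2)^2\le4[n(\tau;s_1)+n(\tau;s_2)]$. Since $2\pi<7$, for large $\tau$ we have
\be
n(\tau;s_1)+n(\tau;s_2)\ge\frac17|\beta(s_1)-\beta(s_2)|-\frac C\tau . \label{pair}
\ee
So, in each piece of $I$, the points with $n\le x$ lie in one interval of length $Cx$. The set $\Sigma_\alpha$ is covered by $CR$ windows $I$ centered at its own points. This proves the statement about the set (\ref{bad}).

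For (a), choose $\alpha$ so that $\Sigma\setminus\Sigma_\alpha$ has measure below $\varepsilon/2$, and take $x=c_\varepsilon/\ln\tau$ with $c_\varepsilon$ small. For (b), note that a point with $n\ln\tau\to0$ lies in the exceptional set of (a) for all large $\tau$. Such points have measure at most $\varepsilon$ for every $\varepsilon$.

For (c), fix $\alpha$, $a\in(0,1)$ and $\tau_0$, and consider the points of $\Sigma_\alpha$ with $n\le\tau^{-a}$ for all $\tau\ge\tau_0$. For every large $\tau$ they are covered by $C\ln\tau$ intervals of length $C\tau^{-a}$, so they have dimension zero. The set in (c) lies in a countable union of such sets and the resonant points, which also have dimension zero. This completes the proof of Result 2.

\subsection{Crossing line B without sign changes}

To see that the critical point itself is not the cause of the slow decay, we now lower $h$ and $A_h$ in proportion, so that $\beta$ stays fixed.

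\medskip\noindent
{\bf Result 3.} {\it Let $h_j(s)=(1-s)u_j$ for $s_0\le s\le1$, where $u_j=2(\cos\theta_j-\cos\beta)$ and $\beta$ is nonresonant. For every $s_0<0$ there are $a>0$ and $C$ such that $n(\tau;s_0)\le C\tau^{-a}$.}
\medskip

Here $g=1-s$, and we split the ramp at $s=\pm\delta$. Equations (\ref{fm}) and (\ref{ad}) give $d(\delta,1)\le C\delta^{-C}/\tau$. Next we use Eqs.~(\ref{short}) and (\ref{fm}) at the end $s=\delta$, with $E=\sqrt\delta$:
\be
d(-\delta,\delta)^2\le\N(E)+C\delta^2/E^2\le C\delta^{c}.
\ee

It remains to treat the gapless part $s\le-\delta$. Define $H'$ by replacing $u_j$ with $\eta$ wherever $|u_j|<\eta$. Then $H-H'$ has norm and rank at most $C\eta$, and $\|\dot H-\dot H'\|\le C\eta$. By Eq.~(\ref{prod2}), the inverse (\ref{inv}) built from the new fields converges on the infinite chain. Its entries depend on $s$ only through $g^{-(j-k+1)}$. Hence
\be
\|H'^{-1}\|+\|\partial_sH'^{-1}\|\le K/\eta,\qquad K=C\delta^{-C}.
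\ee
The choice $\eta=2KE$ gives $\N(E)\le CKE$. The choice $\eta=E$ gives $\|H'\chi_E\|\le CE$. With $\dot H'=-H'(\partial_sH'^{-1})H'$, this yields
\be
\|\chi_E\dot H\chi_E\|\le CKE. \label{slow}
\ee
In other words, levels close to zero now move at a speed proportional to their energy.

We smooth the projector, in the spirit of the gapless adiabatic theorem \cite{ae}. Let $F=\vartheta(H/E)$, where $\vartheta$ is smooth, takes values in $[0,1]$, and equals the unit step outside $(-\frac12,\frac12)$. Then $\|F-P\|_2^2\le\N(E)$. In the joint spectral representation of left and right multiplication by $H$, $\dot F$ is $\dot H$ multiplied by
\[
q(x,y)=\frac{\vartheta(x/E)-\vartheta(y/E)}{x-y},\qquad |q|\le C/E.
\]
Take a smooth $v$ supported in $[-1,1]$ and equal to one on $[-\frac34,\frac34]$, and write
\be
q(x,y)=q(x,y)\,v(x/E)\,v(y/E)+(x-y)\,k(x,y). \label{dec}
\ee
The last term vanishes for $|x-y|<E/4$. So $k$ is smooth, and each of its derivatives is bounded by a power of $1/E$.

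Cut $k$ off smoothly outside a fixed square containing the spectrum, and write $k=\iint\hat k(t,t')e^{itx+it'y}dt\,dt'$. The operator $Y=\iint\hat k(t,t')\,e^{itH}\dot He^{it'H}dt\,dt'$ obeys $\|Y\|+\|\dot Y\|\le CE^{-C}$. By Eqs.~(\ref{dec}) and (\ref{slow}),
\be
\|\dot F-[H,Y]\|_2\le\frac CE\|\chi_E\dot H\chi_E\|_2\le CK\sqrt{\N(E)}\le CK^{3/2}E^{1/2}.
\ee
We integrate Eq.~(\ref{id}) from $s_0$ to $-\delta$ and add the other two parts of the ramp:
\be
d(s_0,1)\le C\Big(\delta^{-C}E^{1/2}+\frac{E^{-C}+\delta^{-C}}\tau+\delta^{c}\Big).
\ee
Choose $E=\tau^{-a_1}$ with $a_1>0$ small, and then $\delta=\tau^{-a_2}$ with $a_2>0$ much smaller. Every term is a negative power of $\tau$, and Result 3 follows from Eq.~(\ref{nd}).

\section{Conclusion}

The two critical lines of the QPTIM behave differently under slow driving. Across line A the KZ law holds, with the exact prefactor (\ref{resA}). Across line B the outcome depends on the direction of the ramp. Take the critical point $h=0.1$, $A_h=2$ of Ref.~\onlinecite{rd}. If it is crossed at fixed $h/A_h$, the defect density is bounded by a negative power of $\tau$ from every starting point. If it is crossed at fixed $h$, no such bound holds for almost any starting point. Moreover, the average of $n$ over any fixed interval of starting amplitudes is then at least $c/\ln\tau$. No choice of $\nu$ and $z$ describes both ramps.

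This need not conflict with the numerical data of Ref.~\onlinecite{rd}. Between $A_h=3$ and $A_h=2$, the fraction of fields that change sign is only $[\arcsin(1/20)-\arcsin(1/30)]/\pi\approx0.005$. We expect defects from the critical point to hide this contribution at moderate $\tau$.

Three questions remain open. First, Result 2 does not identify its exceptional set, so it does not decide a single prescribed starting value such as $A_h=3$. Equation (\ref{pair}) does show that, if the $\tau^{-1/3}$ law held there, a shift of the starting value by an amount of order $1/\ln\tau$ would raise $n$ to at least $c/\ln\tau$. Second, we have not proved an upper bound matching $1/\ln\tau$. Third, Result 3 does not determine the exponent for ramps at fixed $h/A_h$, which are the natural setting for testing the KZ prediction on line B.

\end{document}
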